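\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Pset}{\mathsf{P}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
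\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Helices modulo $\ell+1$ and fullness on $\Fl(1,\ell;\ell+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang has shown that, for $\ell\ge3$, any exceptional sequence of $\ell(\ell+1)$ line bundles on the incidence variety $\Fl(1,\ell;\ell+1)$ generates the derived category. We give a short, self-contained proof. We extend the sequence to a helix in the Picard lattice $\Z^2$ and reduce it modulo $\ell+1$. A pigeonhole argument splits the helix into $\ell+1$ strands, each of which advances by $(1,1)$ modulo $\ell+1$. Comparing strands brings the sequence into one of two normal forms. Both are full, by the theorems of Beilinson and Orlov and one Koszul complex.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Line bundles $L_1,\dots,L_n$ on a smooth complex projective variety $X$ with $H^\bullet(X,\cO_X)=\C$ form an \emph{exceptional sequence} if $\Ext^\bullet(L_j,L_i)=0$ whenever $i<j$. The sequence is \emph{full} if it generates the bounded derived category $\Db(X)$ of coherent sheaves. Its length is at most $\rk K_0(X)$, with equality if it is full.

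Equality alone does not guarantee fullness. Krah~\cite{Kra24} found a counterexample on a rational surface, which refuted a conjecture of Kuznetsov~\cite[Conjecture~1.10]{Kuz14}. For line bundles the implication does hold on del Pezzo surfaces~\cite{EL16} and on smooth projective toric varieties of Picard rank two~\cite{AW24}.

Our subject is the variety of incident points and hyperplanes in $\PP^\ell$,
\[
X_\ell=\Fl(1,\ell;\ell+1)=\{s_0t_0+\dots+s_\ell t_\ell=0\}\subset\PP^\ell\times\PP^\ell ,
\]
for which $\rk K_0(X_\ell)=\ell(\ell+1)$. Altmann, Hochenegger and Witt~\cite{AHW25} treated $\ell=2$ by listing all sequences of maximal length. The remaining cases were settled by Yang~\cite[Theorem~A]{Yan26}, and we give a simpler proof of that result.

\begin{thmx}[Yang]\label{thm:main}
If $\ell\ge3$, then any $\ell(\ell+1)$ line bundles on $X_\ell$ that form an exceptional sequence generate $\Db(X_\ell)$.
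\end{thmx}

As in~\cite{Yan26}, adding the case $\ell=2$ from~\cite[Theorem~C]{AHW25} gives the following.

\begin{corx}\label{cor:main}
For each $\ell\ge2$, the full exceptional sequences of line bundles on $X_\ell$ are precisely those with $\ell(\ell+1)$ terms.
\end{corx}

\subsection*{Lattice model.}
Under $\Pic(X_\ell)\cong\Z^2$, exceptionality says that each difference $d$ of a later and an earlier term satisfies $0<d_1<\ell$, or $0<d_2<\ell$, or $d_1+d_2=\ell$. Yang's proof moves a descent of the second coordinate to the front of the sequence and bounds the number of points that can follow it. The bounds use partitions into blocks of up to four points, chosen separately for several ranges of parameters. They leave $2\ell+2$ configurations in the last case, whose fullness is then checked. Our proof needs neither these bounds nor that list.

\subsection*{Reduction modulo $\ell+1$.}
Repeated twisting by the anticanonical bundle $(\ell,\ell)$ extends the sequence to a helix. Sort its points into $\ell+1$ \emph{strands} according to $x-y$ modulo $\ell+1$. The key observation is that a strand has at most $\ell$ points per period, and that in the case of equality its residues advance by $(1,1)$ at each step (Lemma~\ref{lem:strands}). This is the main use of maximal length. It supplies points with prescribed residues, and for suitable residues the three-way alternative above collapses to a single equation (Lemma~\ref{lem:rule}). The outcome is a structure theorem with just two normal forms (Theorem~\ref{thm:normal}).

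\subsection*{Earlier work.}
Helices go back to Gorodentsev and Rudakov~\cite{GR87} and Bondal~\cite{Bon90}. The lattice model and the operations of Section~\ref{sec:prelim} are those of~\cite{AHW25,Yan26}. Counting terms modulo a sublattice is a device from the toric case~\cite{AW24}. Sorting and rotating until all rows are complete, as in Lemma~\ref{lem:sort}, appears in~\cite{AW24} and~\cite[Section~3]{Yan26}. The Koszul complex of Lemma~\ref{lem:generation} is also used in~\cite[Section~6]{Yan26}. What is new here is the decomposition into strands and its use in Sections~\ref{sec:regular} and~\ref{sec:irregular}. The proof of Theorem~\ref{thm:main} quotes no result of~\cite{AHW25,AW24,Yan26}.

\subsection*{Organization.}
Section~\ref{sec:prelim} contains all the geometry we need. Section~\ref{sec:helices} derives Theorem~\ref{thm:main} from the structure theorem and introduces strands. Sections~\ref{sec:regular} and~\ref{sec:irregular} lead to the first and the second normal form, and Section~\ref{sec:proof} combines them.

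\subsection*{Conventions.}
We work over $\C$, fix $\ell\ge3$, and write $X=X_\ell$. Intervals consist of integers. Put
\[
h=\ell-1,\qquad \mu=\ell+1,\qquad N=\ell\mu,\qquad I=[1,h],\qquad u=(\ell,\ell).
\]
The coordinates of a point $p\in\Z^2$ are $x(p),y(p)$, and those of a difference vector $d$ are $d_1,d_2$. \emph{Row} $n$ is the line $y=n$, and \emph{column} $m$ is the line $x=m$. All congruences and residues are taken modulo $\mu$, coordinatewise for points. Thus $\ell\equiv-1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cohomology of line bundles}

For $p=(x,y)\in\Z^2$ let $L(p)$ be the restriction of $\cO(x)\boxtimes\cO(y)$ to $X$. Every line bundle on $X$ has this form, and $\omega_X=L(-u)$ by adjunction. Set
\[
\Pset=\{d\in\Z^2:\ d_1\in I\ \text{ or }\ d_2\in I\ \text{ or }\ d_1+d_2=\ell\}.
\]
Call $(p_1,\dots,p_n)$ \emph{admissible} if $p_j-p_i\in\Pset$ for all $i<j$.

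\begin{lemma}\label{lem:criterion}
The sequence $(L(p_1),\dots,L(p_n))$ is exceptional exactly when $(p_1,\dots,p_n)$ is admissible.
\end{lemma}

\begin{proof}
By Bott's theorem~\cite{Bot57}, a line bundle on a flag variety has cohomology in at most one degree. So $H^\bullet(X,L(x,y))$ vanishes if and only if the Euler characteristic does. Since $X$ is a divisor of bidegree $(1,1)$,
\[
\chi(L(x,y))=\binom{x+\ell}{\ell}\binom{y+\ell}{\ell}-\binom{x+h}{\ell}\binom{y+h}{\ell}
=\binom{x+h}{h}\binom{y+h}{h}\frac{x+y+\ell}{\ell},
\]
where binomial coefficients are read as polynomials. This is zero precisely for $-(x,y)\in\Pset$. Now use $\Ext^\bullet(L(p_j),L(p_i))=H^\bullet(X,L(p_i-p_j))$.
\end{proof}

We call an admissible sequence \emph{full} if its line bundles generate $\Db(X)$. Two points are \emph{orthogonal} if both of their differences lie in $\Pset$. Note that $\Pset$ contains no vector with $d_1\le0$ and $d_2\le0$, and that $(c,0)\in\Pset$ if and only if $1\le c\le\ell$. Hence a row contains at most $\mu$ terms of an admissible sequence. If it contains $\mu$ terms, they are consecutive lattice points, and we call the row \emph{complete}.

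\subsection{Generation and symmetries}

\begin{lemma}\label{lem:generation}
Let $\cC\subseteq\Db(X)$ be a strictly full triangulated subcategory, and put $Z=\{p\in\Z^2:L(p)\in\cC\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Z$ contains $\mu$ consecutive points of a row or column, it contains that whole row or column.
\item If $Z$ contains the rows $0,\dots,h$, then $\cC=\Db(X)$.
\item If $Z$ contains the rows $1,\dots,h$ and the point $(x,\ell)$, then it contains $(x+1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi\colon X\to\PP^\ell$ be the first projection. It is the bundle of lines in $K=\Omega_{\PP^\ell}(1)$, with tautological subbundle $L(0,-1)\subset\pi^*K$. Here $\rk K=\ell$ and $\det K=\cO(-1)$. Put $\cR_n=\pi^*\Db(\PP^\ell)\otimes L(0,n)$.

By Beilinson's theorem~\cite{Bei78}, any $\mu$ consecutive line bundles generate $\Db(\PP^\ell)$. So $\mu$ consecutive points of $Z$ in row $n$ force $\cR_n\subseteq\cC$. This proves (a) for rows, and columns are symmetric. Part (b) follows because $\cR_0,\dots,\cR_h$ generate $\Db(X)$, by Orlov's projective bundle theorem~\cite{Orl92}.

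For (c), take the Koszul complex of the nowhere vanishing section of $\pi^*K\otimes L(0,1)$:
\[
0\to\cO_X\to\pi^*K\otimes L(0,1)\to\dots\to\pi^*\Lambda^hK\otimes L(0,h)\to L(-1,\ell)\to0 .
\]
It is exact. After twisting by $L(x+1,0)$, its ends are $L(x+1,0)$ and $L(x,\ell)$, and its other terms lie in $\cR_1,\dots,\cR_h$.
\end{proof}

\begin{lemma}\label{lem:operations}
The following operations on $(p_1,\dots,p_n)$, and their inverses, preserve admissibility and fullness:
\begin{enumerate}[label=\textup{(\roman*)}]
\item translation of all terms by one vector;
\item \emph{rotation}, which yields $(p_2,\dots,p_n,p_1+u)$;
\item \emph{transposition} of adjacent orthogonal terms;
\item \emph{dual reversal}, which yields $(-p_n,\dots,-p_1)$;
\item \emph{exchange} of the two coordinates in all terms.
\end{enumerate}
\end{lemma}

\begin{proof}
Operations (i), (iv) and (v) are induced by a twist, by the derived dual, and by the involution $s\leftrightarrow t$ of $X$. The claim is clear for (iii). For (ii), Serre duality gives ${}^\perp L(p_1)=L(p_1+u)^\perp$. Each of the two sequences is exceptional if and only if $(L(p_2),\dots,L(p_n))$ is an exceptional sequence in this subcategory. It is then full if and only if these bundles generate the subcategory.
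\end{proof}

Sequences related by a chain of these operations are called \emph{equivalent}.

\section{Helices and the reduction}\label{sec:helices}

\subsection{The structure theorem}

\begin{theorem}[Normal forms]\label{thm:normal}
Every admissible sequence of length $N$ is equivalent to one whose terms form
\begin{enumerate}[label=\textup{(\Roman*)}]
\item complete rows $0,1,\dots,h$; or
\item complete rows $1,\dots,h$, together with the points $(2,0),\dots,(\ell,0)$, $(\mu,-1)$ and $(\ell,\ell)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:normal}]
By Lemmas~\ref{lem:criterion} and~\ref{lem:operations}, it suffices to treat the two normal forms. Apply Lemma~\ref{lem:generation} to the subcategory generated by the sequence. Type (I) is full by parts (a) and (b).

In type (II), the set $Z$ contains the rows $1,\dots,h$ and the point $(\ell,\ell)$, hence $(\mu,0)$ by (c). It therefore contains $(\mu,-1),(\mu,0),\dots,(\mu,h)$, hence $(\mu,\ell)$ by (a), and $(\mu+1,0)$ by (c). Now $Z$ contains $(2,0),\dots,(\mu+1,0)$, so it contains row $0$, and (b) applies.
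\end{proof}

The rest of the paper proves Theorem~\ref{thm:normal} and is purely combinatorial.

\subsection{Helices}

Extend an admissible sequence $(p_1,\dots,p_N)$ to its \emph{helix} $H=(p_i)_{i\in\Z}$ by $p_{i+N}=p_i+u$. A \emph{window} consists of $N$ consecutive terms of $H$. Windows are iterated rotations of the given sequence, so they are admissible and equivalent to it. We call two helices equivalent if their windows are.

No multiple of $u$ lies in $\Pset$, so the $p_i$ are distinct. We view $H$ as a subset of $\Z^2$ with a total order $\prec$, and write $H(p,p')$, $H(p,p']$ and so on for its intervals. An \emph{edge} $p\to p'$ is a pair with $p\prec p'\prec p+u$. Its vector $d=p'-p$ lies in $\Pset$. The \emph{complementary} edge $p'\to p+u$ has vector $u-d$.

\begin{lemma}\label{lem:rule}
Let $d\in\Pset$, and suppose that $d_1\equiv0$ or $d_1\equiv\ell$.
\begin{enumerate}[label=\textup{(\alph*)}]
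\item If $d_2\equiv n$ with $n\in I$, then $d_2=n$.
\item Otherwise $d_1+d_2=\ell$, and $d\equiv(0,\ell)$ or $d\equiv(\ell,0)$.
\end{enumerate}
The same holds with the coordinates exchanged. In particular, no vector of $\Pset$ is congruent to $(0,0)$.
\end{lemma}

\begin{proof}
We have $d_1\notin I$. In (a), $d_1+d_2$ is congruent to $n$ or $n-1$, so it differs from $\ell$, and hence $d_2\in I$. In (b) we also have $d_2\notin I$, so $d_1+d_2=\ell$.
\end{proof}

\begin{definition}
An edge is \emph{irregular} if its vector is congruent, but not equal, to $(0,\ell)$ or $(\ell,0)$. All other edges are \emph{regular}. A helix is \emph{regular} if all its edges are.
\end{definition}

By Lemma~\ref{lem:rule}, the vector of a regular edge satisfies
\begin{equation}\label{eq:regular}
d_1\equiv0\ \Longrightarrow\ 1\le d_2\le\ell,\qquad\qquad d_1\equiv\ell\ \Longrightarrow\ 0\le d_2\le h,
\end{equation}
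and likewise with the coordinates exchanged.

\subsection{Strands}

For $c\in[0,\ell]$, \emph{strand} $c$ is the set of $p\in H$ with $x(p)-y(p)\equiv c$. It is invariant under translation by $u$, and its points can have $\mu$ different residues. We write $p^+$ and $p^-$ for the successor and the predecessor of $p$ within its strand, and call $p\to p^+$ a \emph{step}.

\begin{lemma}[The strand lemma]\label{lem:strands}
Every window contains exactly $\ell$ points of each strand, and $p^+\equiv p+(1,1)$ for all $p\in H$. Consequently, a window misses exactly one residue of each strand, namely that of the last point of the strand before the window.
\end{lemma}

\begin{proof}
The number of points that a strand has in a window does not depend on the window. Let $p\in H$. The points of $H[p,p+u]$ are pairwise incongruent: $u\not\equiv(0,0)$, and every pair other than $p,p+u$ is an edge. So the strand of $p$ has at most $\mu$ points in $H[p,p+u]$, and at most $\ell$ in the window $H[p,p+u)$. There are $\mu$ strands and $N=\ell\mu$, so equality holds for all of them.

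Thus each residue of the strand of $p$ occurs exactly once in $H[p,p+u]$. The same is true in $H[p^+,p^++u]$. In passing from the first interval to the second, the strand loses $p$ and gains $p^++u$. Hence $p^++u\equiv p$, that is, $p^+\equiv p+(1,1)$.
\end{proof}

In particular, the $\ell$-th successor of $p$ is $p+u$, and every step is an edge.

\section{Regular helices}\label{sec:regular}

An edge is a \emph{vertical drop} if $d_2\le-\ell$, and a \emph{horizontal drop} if $d_1\le-\ell$.

\begin{lemma}\label{lem:sort}
If $H$ has no vertical drop, its windows are equivalent to a sequence of type \textup{(I)}.
\end{lemma}

\begin{proof}
Let $o$ be the first point of $H$ with $y(o)\ge0$, and consider the window $H[o,o+u)$. Each of its points $p$ has $y(p)\le h$, since $p-u\prec o$, and $y(p)\ge-h$, since there is no vertical drop. If $p\prec p'$ lie in this window and $y(p)\ge0>y(p')$, then $y(p)-y(p')\in I$, so $p$ and $p'$ are orthogonal. We can therefore transpose the points with $y<0$ to the front and then rotate them to the end. All $N=\ell\mu$ terms now lie in the rows $0,\dots,h$, so these rows are complete.
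\end{proof}

\begin{lemma}\label{lem:cut}
Suppose that $H$ is regular and has a vertical drop. Then it has a vertical drop $o\to q$ such that $x(q)\equiv x(o)+1$ and no point of the window $H(o,o+u]$ has $x\equiv x(o)$.
\end{lemma}

\begin{proof}
We first show that some step is a vertical drop. Otherwise every step has $d_2\ge1$, because $d_2\equiv1$. As $\ell$ successive steps add up to $u$, every step then has $d_2=1$. Let $p\to p'$ be a vertical drop; its ends must lie in different strands. The $\ell$ points of the strand of $p'$ in $H(p,p+u)$ all satisfy $y\le y(p')+h<y(p)$. Their first coordinates are pairwise incongruent, so one of them has $x-x(p)\equiv0$ or $\ell$. This contradicts~\eqref{eq:regular}.

Let $q^-\to q$ be a step that is a vertical drop, and let $o$ be the last point before $q$ with $x(o)\equiv x(q^-)$. Then $y(o)\ge y(q^-)$ by~\eqref{eq:regular}, so $o\to q$ is a vertical drop. No point of $H(o,q]$ has $x\equiv x(o)$, and neither does $o+u$. For a point $p\in H(q,o+u)$ with $x(p)\equiv x(o)$, applying~\eqref{eq:regular} to $o\to p$ and $q\to p$ would give $y(o)<y(p)\le y(q)+h<y(o)$.
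\end{proof}

\begin{proposition}\label{prop:regular}
A regular helix cannot have both a vertical and a horizontal drop.
\end{proposition}

\begin{proof}
Suppose it has both. Take $o\to q$ as in Lemma~\ref{lem:cut}. By symmetry there is a horizontal drop $r\to s$ such that $y(s)\equiv y(r)+1$ and no point of $H(r,r+u]$ has $y\equiv y(r)$. Shift $r$ and $s$ by a multiple of $u$ so that $o\preceq r\prec o+u$, and translate $H$ so that $x(o)=y(r)=0$.

By Lemma~\ref{lem:strands}, the last point $\preceq o$ of strand $c$ has residue $(0,-c)$, and its last point $\preceq r$ has residue $(c,0)$. Since it has at most $\ell$ points in $H(o,r]$, it has exactly $c$. Let $w\equiv(0,0)$ and $v\equiv(\ell,0)$ be the last points $\preceq r$ of the strands $0$ and $\ell$. In the window $H(o,o+u]$, all of strand $0$ comes after $r$, and none of strand $\ell$ does. Hence
\[
w\preceq o\prec v\preceq r\prec w^+\preceq o+u\prec v^+\preceq r+u .
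\]
So $w\to v$ and $w^+\to v^+$ are edges with residue $(\ell,0)$, and regularity gives
\[
v=w+(\ell,0),\qquad v^+=w^++(\ell,0).
\]

By~\eqref{eq:regular}, if two points of a window are congruent in one coordinate, they differ by at most $\ell$ in the other. We apply this four times. The pairs $w^+,q\in H(o,o+u]$ and $o,v-u\in H(o-u,o]$ have congruent first coordinates, so
\[
y(w^+)\le y(q)+\ell\le y(o)\le y(v-u)+\ell=y(w).
\]
The pairs $v^+,s\in H(r,r+u]$ and $r,w\in H(r-u,r]$ have congruent second coordinates, so
\[
x(w^+)+\ell=x(v^+)\le x(s)+\ell\le x(r)\le x(w)+\ell .
\]
Thus both coordinates of $w^+-w$ are nonpositive, which is impossible for a vector of $\Pset$.
\end{proof}

\section{Irregular edges}\label{sec:irregular}

\subsection{The two arcs}

The complement of an irregular edge is irregular, and one of the two has residue $(0,\ell)$. Throughout this section $a\to b$ is an irregular edge with residue $(0,\ell)$, and $H$ is translated so that $a=(0,0)$. Thus $x(b)+y(b)=\ell$ and $b\ne(0,\ell)$. We call
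\[
A=H(a,b),\qquad B=H(b,u)
\]
the first and the second \emph{arc} of this edge. The points $a$ and $u$ lie in strand $0$, and $b$ lies in strand~$1$. These two strands have $h$ points each in $A\cup B$, and every other strand has $\ell$.

\begin{lemma}\label{lem:corner}
No point of $A$ has $x\equiv0$, no point of $B$ has $y\equiv\ell$, and $b=(\mu,-1)$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:rule}(a) throughout. A point $p\in A$ with $x(p)\equiv0$ is incongruent to $a$ and $b$, so $p\equiv(0,n)$ with $n\in I$. The edges $a\to p\to b$ then give $y(b)=n+(\ell-n)=\ell$, which is false. Likewise, a point $p\in B$ with $y(p)\equiv\ell$ has residue $(m,\ell)$ with $m\in I$. The edges $b\to p\to u$ then give $\ell-x(b)=m+(\ell-m)$, so $x(b)=0$, which is false too.

Since $\ell\ge3$, we may consider strand $3$. It misses only one residue, so it has a point $p\in A\cup B$ with residue $(0,\ell-2)$ or $(2,\ell)$. In the first case $p\in B$, and we get $y(p)=\ell-2$ and $y(p)-y(b)=h$, so $y(b)=-1$. In the second case $p\in A$, and we get $x(p)=2$ and $x(b)-x(p)=h$, so $x(b)=\mu$. Either way $b=(\mu,-1)$.
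\end{proof}

The setting has two symmetries, both composed of operations from Lemma~\ref{lem:operations}. Each carries $H$ to a helix in which $(0,0)\to(\mu,-1)$ is again an edge, and each interchanges the strands $0$ and $1$.
\begin{itemize}
\item The map $\tau(p)=b-p$ reverses the order and interchanges $a$ and $b$. The new first and second arcs are $\tau(A)$ and $\tau(B-u)$.
\item The map $\rho(x,y)=(y+1,x-\mu)$ preserves the order and sends $b\to u$ to $a\to b$. The new first and second arcs are $\rho(B)$ and $\rho(A+u)$.
\end{itemize}

\begin{lemma}\label{lem:arcs}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The strand of $a$ meets only one of the two arcs, and so does the strand of $b$.
\item If strand $1$ meets $A$, then no point of $B$ has $x\equiv\ell$.
\item If strand $0$ meets $A$, then no point of $B$ has $x\equiv0$.
\item If strand $0$ meets $B$, then no point of $A$ has $y\equiv\ell$.
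\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vector of a step has $d_1+d_2\equiv2\not\equiv\ell$, so $d_1=1$ or $d_2=1$. Suppose that strand $1$ meets $A$. Then $b^-\in A$ and $b^-\equiv(\ell,h)$, so $y(b^-)=h$ by Lemma~\ref{lem:rule}(a). The step $b^-\to b$ has $d_2=-\ell$, hence $d_1=1$, and $b^-=(\ell,h)$. Similarly, if strand $1$ meets $B$, then $b^+\in B$ has $x(b^+)=1$, and $b^+=(1,0)$. Both cannot happen, because $b^+-b^-=(-h,-h)\notin\Pset$. For the strand of $a$, apply $\tau$.

(b) By the proof of (a), we have $b^-=(\ell,h)\in A$ and $u\prec b^+$. Suppose that $p\in B$ has $x(p)\equiv\ell$. The edges $b^-\to p$ and $p\to u$ both have $d_1\equiv0$, and together they raise $y$ by only $1$. By~\eqref{eq:regular}, one of them is irregular, necessarily with residue $(0,\ell)$.

If $p\to u$ is irregular, then $u-p=(\mu,-1)$ by Lemma~\ref{lem:corner}, and $p-b=(-\mu-1,\mu+1)\notin\Pset$. So $b^-\to p$ is irregular. Since $\ell\ge3$, we have
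\[
b^-\prec b\prec p\prec b^+\prec b^-+u .
\]
Thus the strand of $b^-$ meets both arcs of the edge $b^-\to p$, contrary to (a).

Parts (c) and (d) are part (b) for the helices $\tau(H)$ and $\rho(H)$.
\end{proof}

\subsection{Removing an irregular edge}

We count irregular edges up to translation by $u$. Their number is finite, and among the operations of Lemma~\ref{lem:operations} only transpositions can change it.

\begin{proposition}\label{prop:irregular}
A helix with an irregular edge is equivalent either to a helix with fewer irregular edges, or to a helix with a window of type \textup{(II)}.
\end{proposition}

\begin{proof}
We may assume that strand $1$ meets $A$: if not, apply $\tau$ when strand $0$ meets $A$, and $\rho$ when it meets $B$. By Lemmas~\ref{lem:corner} and~\ref{lem:arcs}(b), every point of $A\cup B$ with $x\equiv\ell$ lies in $A$, and every point with $x\equiv0$ lies in $B$.

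\emph{Case 1: strand $0$ meets $A$.} The strands $0$ and $1$ do not meet $B$. By Lemma~\ref{lem:arcs}(c), no point of $A\cup B$ has $x\equiv0$. So the points of any other strand in $A\cup B$ have $x\equiv1,\dots,\ell$, in this order. The last one lies in $A$, hence all do. Therefore $B$ is empty, and $b$ and $u$ are adjacent.

They are orthogonal, because $b-u=(1,-\mu)\in\Pset$. Transposing them in the window $H(a,u]$ replaces the irregular edges $a\to b$ and $b\to u$ by edges with vectors $(1,-\mu)$ and $(h,\ell+\mu)$, which are regular. No other edge changes, so the number of irregular edges goes down.

\emph{Case 2: strand $0$ meets $B$.} By Lemmas~\ref{lem:corner} and~\ref{lem:arcs}(d), no point of $A\cup B$ has $y\equiv\ell$. So for $c\in[2,\ell]$, the points of strand $c$ in $A\cup B$ have residues $(c+n,n)$ for $n=0,\dots,h$, in this order. They pass from $A$ to $B$ between $c+n=\ell$ and $c+n=\mu$. Strand $1$ contributes the residues $(1+n,n)$ to $A$, and strand $0$ contributes the residues $(\mu+n,n)$ to $B$, where $n\in I$. Thus $A\cup B$ consists of points
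\[
z_{m,n}\equiv(m,n),\qquad 0\le n\le h,\quad n<m\le n+\mu,\quad (m,n)\ne(1,0),(\mu,0),
\]
with $z_{m,n}\in A$ for $m\le\ell$ and $z_{m,n}\in B$ for $m>\ell$.

We claim that $e(m,n)=y(z_{m,n})-n$ is always zero. Lemma~\ref{lem:rule}(a), applied to edges from $a$ and to edges from $A$ to $B$, gives
\begin{align}
e(\ell,n)&=e(\mu,n)=0&&\text{for }n\in I,\label{eq:anchor}\\
e(m,n)&=e(m',n')&&\text{for }m\le\ell,\ \ m'-m\in\{\ell,\mu\},\ \ n<n'.\label{eq:link}
\end{align}
Since $1<h$, we obtain the chain
\[
0=e(\ell,1)=e(2\ell,h)=e(\ell,0)=e(2\ell-1,h)=e(\ell-1,0)=\dots=e(\ell+2,h)=e(2,0).
\]
By~\eqref{eq:link}, $e(m,n)=e(m+\ell,h)=0$ if $m<\ell$, and $e(m,n)=e(m-\ell,0)=0$ if $m>\mu$. The remaining values occur in~\eqref{eq:anchor} or in the chain. This proves the claim.

Hence each of the rows $1,\dots,h$ contains $\mu$ points of $A\cup B$. The points $z_{m,0}$, $2\le m\le\ell$, lie in row $0$ and in $\Pset$, so $z_{m,0}=(m,0)$. Together with $b=(\mu,-1)$ and $u=(\ell,\ell)$, this shows that $H(a,u]$ has type (II).
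\end{proof}

\section{Proof of the structure theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Among the helices equivalent to that of the given sequence, choose one with the fewest irregular edges. If it has an irregular edge, Proposition~\ref{prop:irregular} yields a sequence of type (II). Otherwise it is regular. By Proposition~\ref{prop:regular}, it has no vertical drop, possibly after an exchange of coordinates. Lemma~\ref{lem:sort} then yields a sequence of type (I).
\end{proof}

Theorem~\ref{thm:main} is now proved.

\begin{remark}
Type (II) does occur. List the points with $0\le y<x\le\ell$ and $x\ge2$, then $(\mu,-1)$, then the points with $1\le y\le h$ and $\mu\le x\le\mu+y$, and finally $u$. Within each group, order the points by $y$ and then by $x$. The resulting sequence is admissible. After rotation and translation, it realizes the configuration called $T_{10}$ in~\cite[Section~5]{Yan26}.
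\end{remark}

\begin{remark}
Only Section~\ref{sec:irregular} uses the hypothesis $\ell\ge3$. We make no claim about normal forms for $\ell=2$, where Corollary~\ref{cor:main} rests on~\cite{AHW25}.
\end{remark}

\end{document}
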